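\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbf C P^1}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Pencils of small genus on torus bundles]{Lefschetz pencils of small genus on torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every orientable torus bundle over a torus, with its standard smooth structure, admits a Lefschetz pencil of genus $g$ for each $g\ge4$. We also construct pencils of genus 3, the least possible, on all these bundles except for one explicit family, which remains undecided. No section is assumed. Finally, we show that the symplectic Calabi-Yau surfaces that Baykur and Huang obtained by breeding genus-2 pencils are all diffeomorphic to torus bundles.
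\end{abstract}

\maketitle

\section*{Introduction}
Closed symplectic 4-manifolds are sorted into four classes by their Kodaira dimension $\kappa$, which depends only on the oriented smooth manifold \cite{li}. Those with $\kappa=0$ are the \textit{symplectic Calabi-Yau surfaces} (SCYs). Orientable torus bundles over tori are minimal SCYs \cite{geiges}, \cite{li}, and it is an open question whether there are other minimal SCYs with $b_1>0$. By Donaldson's theorem \cite{donaldson} each of these bundles has a Lefschetz pencil, but the theorem gives no bound on the genus.

Smith \cite{smith} found genus-3 pencils on the torus bundles that have a section. Baykur \cite{baykur} produced genus-3 pencils on a family of SCYs by breeding genus-2 relations, and asked whether their total spaces are all diffeomorphic to torus bundles. Hamada and Hayano \cite{hh} determined the monodromy of Smith's pencil on $T^4$, generalized it to higher genus, and gave a monodromy factorization for the homeomorphism type of each bundle with a section.

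Bundles without sections were taken up by Huang \cite{huang}. He bred further genus-3 pencils, computed their fundamental groups, and used a theorem of Friedl and Vidussi \cite{fv} to conclude that the total spaces are homeomorphic to certain bundles with no section. This leaves the smooth type open. The bundles reached are also special: in the notation $M(A,B;m)$ of Section \ref{sec:bundles} they all have $B=I$, and their fundamental groups are generated by three elements.

In this paper we construct pencils on the bundles themselves. We prove (Theorem \ref{thm:main}) that \textit{every orientable torus bundle over a torus has a Lefschetz pencil of each genus $g\ge4$, and has one of genus $3$ unless it is exceptional}. The exceptional bundles are the $M(A,-I;m)$ that have no section and satisfy $|\tr A|>2$ and $A\not\equiv I\pmod 2$. Genus less than 3 is impossible, so this determines the genera of pencils on all the other bundles, including every $M(A,I;m)$. For an exceptional bundle the least genus is 3 or 4, and we do not know which.

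We then return to the bred pencils, and prove (Theorem \ref{thm:breed}) that \textit{their total spaces are diffeomorphic to torus bundles for every choice of the conjugating mapping class}. This answers Baykur's question and upgrades each of Huang's homeomorphisms to a diffeomorphism.

\section*{AI Statement}
This paper, including its proofs, was produced by an AI system.

\section{Torus bundles and mapping tori}
\label{sec:bundles}
From now on, a \textit{torus bundle} is an orientable $T^2$-bundle over $T^2$. We use the classification of Sakamoto and Fukuhara \cite{sf}. Commuting matrices $A,B\in\SL(2,\Z)$ and a vector $m\in\Z^2$ determine a torus bundle $M(A,B;m)$. Its fundamental group is generated by the fiber group $\Z^2$ and two elements $\alpha,\beta$, with
\begin{equation}
\label{eq:pi1}
\alpha^{-1}v\alpha=Av,\qquad \beta^{-1}v\beta=Bv\quad(v\in\Z^2),\qquad \alpha\beta\alpha^{-1}\beta^{-1}=m.
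\end{equation}
Every torus bundle arises in this way with $B=\pm I$. The bundle depends only on the class of $m$ modulo the span $\spn{A-I,B-I}$ of the columns of $A-I$ and $B-I$, and it has a section exactly when this class is zero (see also \cite{huang}, Proposition 1.2). Torus bundles with isomorphic fundamental groups have diffeomorphic total spaces \cite{sf}.

\begin{dfn}
A torus bundle is \textit{exceptional} if it has no section and is isomorphic to some $M(A,-I;m)$ with $|\tr A|>2$ and $A\not\equiv I\pmod 2$.
\end{dfn}

We will work with the following models. Let $E=\R^2/\Z^2$, let $E[2]$ be its 2-torsion subgroup, and put $Y=E\times\C^*$. Points of $Y$ are written $(z,w)$, with $w=e^{t+i\theta}$. Given an orientation-preserving diffeomorphism $\psi$ of $E$, a smooth homomorphism $\mu:E\to U(1)$ and a number $R>1$, set
\[
\Phi(z,w)=(\psi(z),R\mu(z)w),\qquad N(\psi,\mu)=Y/\spn{\Phi}.
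\]
If $\mu=1$ and $\psi$ is odd, meaning $\psi(-z)=-\psi(z)$, then $\Phi$ commutes with the free involution $\iota(z,w)=(-z,-w)$, and we set
\[
N'(\psi)=Y/\spn{\Phi,\iota}.
\]
Up to diffeomorphism, neither quotient depends on $R$.

\begin{lem}
\label{lem:models}
\begin{enumerate}
\item Up to diffeomorphism, the manifolds $M(A,I;m)$ are the mapping tori of the matrices in $\SL(3,\Z)$ that have $1$ as an eigenvalue. Each is diffeomorphic to some $N(\psi,\mu)$.
\item Let $\psi$ be odd, act on $H_1(E)$ by $A^{-1}$, and have a lift $\tilde\psi$ to $\R^2$ with $\tilde\psi(0)=m/2$. Then $N'(\psi)$ is diffeomorphic to $M(A,-I;m)$, and $\psi$ acts on $E[2]\cong(\Z/2)^2$ by $x\mapsto A^{-1}x+m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The mapping torus of $\left(\begin{smallmatrix}A^{-1}&m\\0&1\end{smallmatrix}\right)$ fibers over $T^2$, using the last coordinate of $T^3$ and the base circle. Its fundamental group is (\ref{eq:pi1}) with $B=I$. A matrix in $\SL(3,\Z)$ with eigenvalue 1 fixes a primitive covector, so it is conjugate to one of this shape. It also fixes a primitive vector. Taking that vector as the $\theta$-direction exhibits the mapping torus as some $N(\psi,\mu)$.

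(2) The coordinate $w$ makes $N'(\psi)$ a torus bundle. Since $\psi$ is odd, $\tilde\psi(-z)=m-\tilde\psi(z)$. It follows that the deck transformations
\[
\alpha(z,t,\theta)=(\tilde\psi(z),t+\log R,\theta),\qquad \beta(z,t,\theta)=(-z,t,\theta+\pi)
\]
of the universal cover satisfy (\ref{eq:pi1}) with $B=-I$. If $2z\in\Z^2$, then also $\tilde\psi(z)=\tilde\psi(-z)+A^{-1}(2z)$, and so $2\tilde\psi(z)=A^{-1}(2z)+m$.
\end{proof}

In particular $M(A,-I;m)\cong N'(\psi)$ for the affine map $\psi(z)=A^{-1}z+m/2$.

\begin{lem}
\label{lem:types}
Every torus bundle is of at least one of the following types:
\begin{enumerate}
\item[(a)] a bundle with a section;
\item[(b)] $M(A,I;m)$;
\item[(c)] $M(A,-I;m)$ with no section and $A\equiv I\pmod2$;
\item[(d)] $M(A,-I;m)$ with no section and $A=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$, $k$ odd;
\item[(e)] an exceptional bundle.
\end{enumerate}
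The permutation of $E[2]$ induced by $\psi$ is a product of two disjoint transpositions in type (c), and a $4$-cycle in types (d) and (e). A bundle of type (d) is determined by $k$.
\end{lem}
\begin{proof}
Consider $M(A,-I;m)$. Here $\spn{A-I,B-I}=(A-I)\Z^2+2\Z^2$, so there is a section if and only if $x\mapsto A^{-1}x+m$ has a fixed point in $(\Z/2)^2$. Suppose it has none. The three products of two disjoint transpositions of $(\Z/2)^2$ are the nonzero translations. So the permutation is such a product when $A\equiv I\pmod 2$, and is a 4-cycle otherwise.

Assume $A\not\equiv I\pmod2$ and $|\tr A|\le2$. As $A-I$ is not invertible mod 2, the number $\det(A-I)=2-\tr A$ is even. If $\tr A=0$ then $A^2=-I$, and replacing $\beta$ by $\alpha^2\beta$ gives type (b). If $\tr A=-2$, replacing $\alpha$ by $\alpha\beta$ changes the trace to 2. If $\tr A=2$, a conjugation gives type (d). In that type $\Z^2/\spn{A-I,B-I}\cong\Z/2$, which leaves one choice for the class of $m$.
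\end{proof}

\section{Lefschetz pencils}
A \textit{Lefschetz pencil} on a closed oriented 4-manifold $X$ is a smooth map $f$ to $\PP$, defined off a nonempty finite set of base points. It must have the form $z_1/z_2$ near each base point and $z_1^2+z_2^2$ near each critical point, in complex coordinates compatible with the orientations. We allow several critical points on one fiber, since a small perturbation separates them \cite{gs}. An orientable manifold \textit{admits} a pencil if it has one for some orientation.

A genus-$g$ pencil with $b$ base points and $\ell$ critical points has $\chi(X)=4-4g+\ell-b$. Torus bundles have $\chi=0$, so on a torus bundle
\begin{equation}
\label{eq:count}
b=2n\ \text{ and }\ \ell=6n\quad\Longrightarrow\quad g=n+1.
\end{equation}

Our maps will be given locally as $[s_0:s_1]$ for smooth functions $s_0,s_1$. Near base points and critical points, these functions will be holomorphic for some local complex structure compatible with the orientation. A base point is \textit{transverse} if $s_0,s_1$ are coordinates there, and a critical point is \textit{nondegenerate} if its complex Hessian is. Such points have the required local forms, by the holomorphic Morse lemma in the second case.

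\begin{rmk}
\label{rmk:stable}
Suppose that on a compact region such a map has finitely many base points and critical points, all interior and all transverse or nondegenerate. Perturb the $s_j$ slightly in $C^2$, keeping them holomorphic near these points. The new map has the same number of points of each kind, again transverse or nondegenerate. To see this, apply the inverse function theorem to $(s_0,s_1)$ near each base point and to $df$ near each critical point. On the compact set that remains, being a submersion is an open condition.
\end{rmk}

The next bound is not new (compare the study of genus-2 pencils in \cite{smith2}, Section 5), but the proof is short.

\begin{prop}
\label{prop:lower}
A Lefschetz pencil on a torus bundle has genus at least $3$.
\end{prop}
\begin{proof}
With either orientation, a torus bundle $M$ is an aspherical SCY, so every symplectic form on it has torsion canonical class \cite{li}. There is such a form with symplectic fibers \cite{gs}, and adjunction gives $2g-2=b>0$.

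Suppose $g=2$, so that $b=2$ and $\ell=6$, and make the critical values distinct. No vanishing cycle bounds a disk in the closed fiber. Otherwise some fiber would contain a sphere through $j$ base points, of square $j-1$ and with intersection number $j$ with the fiber class, contrary to $\pi_2M=0$. Let $\ell_0$ be the number of nonseparating vanishing cycles. The blowup of $M$ at the base points has signature $-2$, so Matsumoto's formula \cite{matsumoto} reads $-2=-\frac35\ell_0-\frac15(6-\ell_0)$. Thus $\ell_0=2$. Separating twists act trivially on homology, so two right-handed nonseparating twists would act by mutually inverse transvections. This is impossible.
\end{proof}

\section{Pencils from multisections}
As a first step we extend Smith's theorem \cite{smith}, which is the case $a=1$, $d=2$ of the following.

\begin{prop}
\label{prop:multi}
Let $\pi:M\to T$ be a torus bundle, and let $S\subset M$ be an embedded torus with trivial normal bundle such that $\pi|_S$ is an unbranched covering of degree $a$. Then $M$ admits a Lefschetz pencil of genus $ad+1$ for every $d\ge2$.
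\end{prop}
\begin{proof}
Choose a complex structure on $T$ and a holomorphic map $h:T\to\PP$ of degree $d$ with $2d$ simple critical points $q_i$, none of them a pole. Take disjoint disks $V_i\ni q_i$ with coordinates $w$ in which $h=\lambda_i+w^2$. Write $h=[v]$, where $v$ is a pair of holomorphic sections of $h^*\mathcal O(1)$ with no common zero, and trivialize this line bundle over $V_i$ so that $v=(\lambda_i+w^2,1)$. Choose a connection $\nabla$ that is trivial in these trivializations, and a smooth nowhere zero vector field $\xi$ of type $(1,0)$ equal to $\partial_w$ on each $V_i$. Put $v'=\nabla_\xi v$. Then $\det(v,v')$ does not depend on $\nabla$ and vanishes only at the $q_i$. On $V_i$ we have $v'=(2w,0)$.

Make $E$ an elliptic curve and let $\Gamma\subset E$ be a subgroup of order $a$. Choose oriented trivializations $\pi^{-1}(V_i)=V_i\times E$ that take $S$ to $V_i\times\Gamma$. Let $P$ be the pullback to $E$ of the Weierstrass function of $E/\Gamma$. It has a double pole at each point of $\Gamma$, and $3a$ other critical points, all nondegenerate. Near each point of $\Gamma$ use the coordinate $z=P^{-1/2}$. Since the normal bundle of $S$ is trivial, these coordinates extend to a function $z$ near $S$ that vanishes on $S$ and is an oriented coordinate along the fibers. After rescaling $z$ and $P$, we may assume that $\{|z|\le3\}$ is a tubular neighborhood of $S$.

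Let $\rho_1(z)$ be a cutoff function equal to 1 near $\{|z|\le1\}$ and supported in $\{|z|<2\}$. Put $\zeta=\eps\rho_1(z)/z$, extended by zero. Let $\rho_2(w)$ be a cutoff function supported in the interior of $V_i$ and equal to 1 near a smaller closed disk $V_i'$ about $q_i$. Define $f=[v+\zeta v']$ over the complement of the $V_i$; near $S$ this means $[zv+\eps v']$. Over $V_i$ define
\[
f=\lambda_i+w^2+2\zeta w+\rho_2(w)(\zeta^2-\eps^2P).
\]
The two definitions agree near $\partial V_i$, and the last term vanishes where $\rho_1=1$. We examine three regions.

On $\{|z|\le1\}$ we have $f=[zv+\eps v']$. Away from the fibers over the $q_i$ this is a M\"obius function of $z$, hence a submersion. Over $V_i$ it is $\lambda_i+w(wz+2\eps)/z$. This has a transverse base point at $z=w=0$, and $\partial_wf\ne0$ where $w=0$ and $z\neq0$. So there are $2ad$ base points and no critical points.

Outside $\{|z|<1\}$ and over the complement of the interiors of the $V_i'$, the map $f$ converges in $C^1$ to the submersion $h\circ\pi$ as $\eps\to0$. The region is compact, so $f$ is a submersion there for small $\eps$.

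Outside $\{|z|<1\}$ and over $V_i'$, we have $f=\lambda_i+(w+\zeta)^2-\eps^2P$. Use $w+\zeta$ and the projection to $E$ as coordinates. The critical points are then given by $w+\zeta=0$ and $dP=0$. Since $\zeta$ vanishes near the critical points of $P$, there are exactly $3a$ of them, and $f$ is holomorphic and nondegenerate at each.

In total there are $6ad$ critical points, and (\ref{eq:count}) gives the genus.
\end{proof}

\begin{cor}
\label{cor:multi}
A torus bundle with a section admits pencils of every genus $g\ge3$. Every $M(A,-I;m)$ admits pencils of every odd genus $g\ge5$.
\end{cor}
\begin{proof}
A flat oriented plane bundle over a torus is trivial \cite{milnor}. So the zero section of $M(A,B;0)$ satisfies the hypothesis of Proposition \ref{prop:multi} with $a=1$.

Now let $M=N'(\psi)$ with $\psi$ affine, and assume there is no section. The map induced by $\psi$ on the sphere $E/\pm1$ preserves orientation, so it fixes some point $\{\pm z_0\}$. Here $z_0\notin E[2]$, since there is no section. The image of $\{\pm z_0\}\times\C^*$ in $M$ is a torus with flat normal bundle, and we apply Proposition \ref{prop:multi} with $a=2$.
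\end{proof}

\section{Necklaces of ruled surfaces}
This section contains the main construction. It imitates the classical degeneration of an abelian surface to a cycle of elliptic ruled surfaces (see \cite{hkw}), and for a cycle of length two it is a geometric counterpart of Baykur's breeding \cite{baykur}. The pencil will be holomorphic on a number of blocks, which are joined by long necks. On the necks there is enough freedom to absorb the monodromy of the bundle.

We treat two cases together: case I is $N(\psi,\mu)$, and case II is $N'(\psi)$. Let $\mathcal H$ be the set of smooth maps $h:E\to\PP$ that are orientation-preserving local diffeomorphisms at their zeros and poles, and that satisfy the following:
\begin{enumerate}
\item[(I)] $h$ has exactly one zero and one pole;
\item[(II)] $h(-z)=-h(z)$, and $h$ has exactly two zeros and two poles.
\end{enumerate}
In case II the zeros and poles are necessarily the four points of $E[2]$, and $w^{\pm1}h(z)$ is $\iota$-invariant.

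\begin{lem}
\label{lem:path}
In case I, any two elements of $\mathcal H$ are joined by a smooth path in $\mathcal H$. In case II, any two elements with the same poles are.
\end{lem}
\begin{proof}
Let $h_0,h_1$ be the two elements. In case II they have the same zeros and poles, and in case I we arrange this by composing $h_1$ with an isotopy of $E$.

At each zero or pole, $\gamma=h_1^{-1}\circ h_0$ is a germ of an orientation-preserving diffeomorphism. In a linear coordinate $x$ centered at the point, the germs $\gamma(sx)/s$ join $\gamma$ to its derivative, which is joined to the identity in $\GL^+(2,\R)$. Multiply the vector field generating this path by a radial cutoff function. We get an isotopy of $E$, supported near the point, which ends at a diffeomorphism with germ $\gamma$. In case II the isotopy is odd. So we may assume that $h_0=h_1$ near the zeros and poles.

Now $q=h_1/h_0$ is a smooth map $E\to\C^*$, with a class $[q]\in H^1(E;\Z)$. If $[q]=0$, then $q=e^\phi$ and $h_0e^{s\phi}$ is a path from $h_0$ to $h_1$. In case II, $q$ is even, so $[q]=-[q]=0$. Moreover $\phi(z)-\phi(-z)$ is constant and vanishes at $0$, so the path consists of odd maps.

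In case I, let $c$ be a nonseparating simple closed curve that passes through the zero and misses the pole. Let $p_c$ be the diffeomorphism that pushes the zero once around $c$, taken to be the identity near the zero and the pole. It is isotopic to the identity of $E$, so $h_1\circ p_c$ is joined to $h_1$ in $\mathcal H$. In the homology of the twice punctured torus, $p_c$ changes a loop $c'$ by $\pm(c\cdot c')$ times a small circle about the zero. So replacing $h_1$ by $h_1\circ p_c$ changes $[q]$ by $\pm\mathrm{PD}(c)$. These classes generate $H^1(E;\Z)$, and we can therefore make $[q]=0$.
\end{proof}

The next lemma supplies the necks.

\begin{lem}
\label{lem:neck}
Let $h_s$, $0\le s\le1$, be a smooth path in $\mathcal H$. There is $\delta>0$ such that
\[
f(z,w)=w\,h_{s(t)}(z)
\]
is a submersion $Y\to\PP$ for every smooth $s:\R\to[0,1]$ with $|s'|<\delta$.
\end{lem}
\begin{proof}
The set of $(s,z)$ with $h_s(z)\in\{0,\infty\}$ has an open neighborhood on which $d_zh_s$ is invertible, and there $d_zf$ is invertible too. On the compact complement, $|\partial_sh_s/h_s|\le C$ for some $C>0$. There $\partial_\theta\log f=i$ and $\operatorname{Re}\partial_t\log f\ge1-C|s'|$. So $\delta=1/C$ works.
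\end{proof}

The blocks come from the following meromorphic functions.

\begin{lem}
\label{lem:block}
There are $h_+,h_-\in\mathcal H$ with the same poles, and a complex structure on $Y$ compatible with its orientation, such that $wh_+$ and $w^{-1}h_-$ are meromorphic and
\[
F=wh_+(z)+w^{-1}h_-(z)
\]
has exactly two base points and six critical points, all transverse or nondegenerate. In case II the complex structure is $\iota$-invariant, the points are counted in $Y/\iota$, and the poles of $h_\pm$ may be any two points of $E[2]$.
\end{lem}
\begin{proof}
Identify $E$ with an elliptic curve $\C/\Lambda$.

\textit{Case I.} The Weierstrass $\sigma$-function satisfies $\sigma(z+\omega)=\pm e^{\eta(\omega)(z+\omega/2)}\sigma(z)$ for $\omega\in\Lambda$, where $\eta:\Lambda\to\C$ is a homomorphism. Extend $\eta$ to an $\R$-linear map on $\C$. Fix $p\in\C$ with $2p\notin\Lambda$ and put
\[
h_\pm(z)=e^{\pm p\eta(z)}\,\frac{\sigma(z\mp p)}{\sigma(z)}.
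\]
These functions are $\Lambda$-periodic and belong to $\mathcal H$. The function $W=we^{p\eta(z)}$ is well defined on $Y$ up to constant factors. So the local coordinates $(z,W)$ define a complex structure, and $wh_+$ and $w^{-1}h_-$ are meromorphic for it. By the usual identity,
\[
\phi(z):=h_+(z)h_-(z)=\sigma(p)^2\bigl(\wp(p)-\wp(z)\bigr).
\]

Where $z\ne0,\pm p$, we can use $z$ and $y=wh_+$ as holomorphic coordinates, and $F=y+\phi(z)/y$. The critical points are given by $\phi'(z)=0$ and $y^2=\phi(z)$. There are two over each of the three points of order two. At each of them the Hessian is diagonal, with nonzero entries $\phi''/y$ and $2\phi/y^3$.

Over $z=\pm p$, the function $F$ is a nonzero multiple of $W^{\mp1}$, so there are no critical points. Near $z=0$,
\[
F=\frac{W\sigma(z-p)+W^{-1}\sigma(z+p)}{\sigma(z)}.
\]
Over $z=0$ this has transverse base points at $W=\pm1$ and is a submersion elsewhere.

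\textit{Case II.} The sum of any two points of $E[2]$ equals the sum of the other two. By Abel's theorem there is an elliptic function $h$ with simple poles at the given pair and simple zeros at the other pair. The function $h(-z)$ is a constant multiple of $h(z)$, and differentiating at a zero shows that the constant is $-1$. Take $h_\pm=h$ and the product complex structure, so that $F=(w+w^{-1})h(z)$.

There are four base points, where $w=\pm i$ and $h=\infty$. There are four critical points with $w=\pm i$ and $h=0$, eight with $w=\pm1$ and $h'=0$, and no others. They are transverse or nondegenerate because the zeros, poles and critical points of both factors are simple. Dividing by $\iota$ halves the counts.
\end{proof}

\begin{prop}
\label{prop:necklace}
Let $n\ge2$.
\begin{enumerate}
\item[(I)] Every $N(\psi,\mu)$ admits a Lefschetz pencil of genus $n+1$.
\item[(II)] Suppose $E[2]$ has a two-element subset $Q$ such that $\psi(Q)=Q$ if $n$ is even, or $\psi(Q)=E[2]\setminus Q$ if $n$ is odd. Then $N'(\psi)$ admits a Lefschetz pencil of genus $n+1$.
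\end{enumerate}
\end{prop}
\begin{proof}
For $k=0,\dots,n-1$ take a pair $h^k_\pm$ from Lemma \ref{lem:block}. In case II, let the set of poles be $Q$ for even $k$ and $E[2]\setminus Q$ for odd $k$. In that case every map below is $\iota$-invariant, and we count points modulo $\iota$.

We first cut off the ends of the blocks. Let $\rho:\R\to[0,1]$ be smooth, equal to 1 near $(-\infty,0]$ and to 0 near $[1,\infty)$. On $Y_r=\{|t|\le r+1\}$ put
\[
u_k=\rho(-t-r)\,wh_+^k,\qquad v_k=\rho(t-r)\,w^{-1}h_-^k,\qquad F_k=u_k+v_k.
\]
For $0\le t\le1$ we have
\[
e^{-r}F_k(z,e^rw)=wh_+^k+e^{-2r}\rho(t)\,w^{-1}h_-^k.
\]
The ratio $h_-^k/h_+^k$ is smooth near the common poles. So as $r\to\infty$, the right side converges in $C^1$, as a map to $\PP$, to the submersion $wh_+^k$. The other end is symmetric. Fix $r$ so large that each $F_k$ is a submersion without base points on $\{r\le|t|\le r+1\}$, and that the eight points of Lemma \ref{lem:block} lie in $\{|t|<r\}$.

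Next we move the blocks to different positions in the target. Let
\[
c_k=\bigl(\cos(k\pi/n),\ \sin(k\pi/n)\bigr)\in\C^2,\qquad \nu=2\cos(\pi/n).
\]
Consecutive $c_k$ are linearly independent, $c_{k+n}=-c_k$, and $c_{k-1}=\nu c_k-c_{k+1}$. For $\eps>0$ define, on $Y_r$,
\begin{equation}
\label{eq:block}
f_k=[\,c_k+\eps u_kc_{k+1}-\eps v_kc_{k-1}\,]=[\,(1-\eps\nu v_k)c_k+\eps F_kc_{k+1}\,].
\end{equation}
Up to a M\"obius transformation of the target, $f_k$ is $F_k/(1-\eps\nu v_k)$. Near the poles, divide numerator and denominator by $wh_+^k$. They are then smooth, they are holomorphic on $\{|t|<r\}$, and they depend smoothly on $\eps$, with quotient $F_k$ at $\eps=0$. By Remark \ref{rmk:stable}, for small $\eps$ the map $f_k$ has two transverse base points and six nondegenerate critical points, and is a submersion elsewhere.

We now place the blocks in $Y$. Let $L=-2\log\eps$ and $w_k=\eps^{2k}w$, and take $R=\eps^{-2n}$ in the definition of $\Phi$. For $0\le k\le n-1$ define
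\[
f(z,w)=f_k(z,w_k)\qquad\text{on }\{|t-kL|\le r+1\}.
\]
On $\{|t-nL|\le r+1\}$ define $f=f_0\circ\Phi^{-1}$. Since $c_{k+n}=-c_k$, this is again given by (\ref{eq:block}) in the variable $w_n$, with $k=n$ and
\[
h^n_\pm=(\mu^{\mp1}h^0_\pm)\circ\psi^{-1}\in\mathcal H.
\]
In case II the set of poles of $h_\pm^n$ is $\psi(Q)$. By hypothesis, then, the poles of $h_\pm^{k+1}$ are the zeros of $h_\pm^k$ for all $0\le k\le n-1$.

It remains to fill the gaps. Near the upper end of block $k$,
\[
f=[\,c_k+\eps w_kh_+^k\,c_{k+1}\,].
\]
Near the lower end of block $k+1$,
\[
f=[\,c_{k+1}-\eps w_{k+1}^{-1}h_-^{k+1}c_k\,]=[\,c_k+\eps w_k(-1/h_-^{k+1})\,c_{k+1}\,].
\]
Both $h_+^k$ and $-1/h_-^{k+1}$ lie in $\mathcal H$, and in case II they have the same poles. Lemma \ref{lem:path} joins them by a path $h_s$, which does not depend on $\eps$. On the gap between the two blocks put
\[
f=[\,c_k+\eps w_k\,h_{s(t)}(z)\,c_{k+1}\,],
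\]
where $s(t)$ is 0 near the lower end of the gap and 1 near the upper end. The gap has length $L-2r-2$, which tends to infinity as $\eps\to0$. So for small $\eps$ we can make $|s'|$ as small as Lemma \ref{lem:neck} requires, and then $f$ is a submersion on the gap.

By construction $f$ descends to $N(\psi,\mu)$ or $N'(\psi)$. There it has $2n$ base points and $6n$ critical points, so it has genus $n+1$ by (\ref{eq:count}).
\end{proof}

\begin{cor}
\label{cor:necklace}
Bundles of types (b) and (c) admit pencils of every genus $g\ge3$. Bundles of types (d) and (e) admit pencils of every even genus $g\ge4$.
\end{cor}
\begin{proof}
Type (b) is case I, by Lemma \ref{lem:models}. For the other types use Lemma \ref{lem:types}. If $\psi$ acts on $E[2]$ as $(q_1q_2)(q_3q_4)$, take $Q=\{q_1,q_2\}$ for even $n$ and $Q=\{q_1,q_3\}$ for odd $n$. If it acts as $(q_1q_2q_3q_4)$, take $Q=\{q_1,q_3\}$ and $n$ odd.
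\end{proof}

\section{Parabolic monodromy and the list of genera}
A 4-cycle preserves no pair of points, so Proposition \ref{prop:necklace} does not give genus 3 in types (d) and (e). In type (d) another formula is available.

\begin{prop}
\label{prop:parabolic}
Every bundle of type (d) admits a genus-$3$ Lefschetz pencil.
\end{prop}
\begin{proof}
Fix an odd integer $k$ and write $\tau=t+i\theta$. Let $u(\tau)$ be an elliptic function for the lattice $\spn{2,\pi i}$ with simple zeros at $0,1$ and simple poles at $\pi i/2,1+\pi i/2$. Then $u(\tau+1)=\pm u(\tau)$, and the sign is negative because no elliptic function has degree one. Modulo $\spn{1,\pi i}$, the function $u$ has one zero, one pole and two simple critical points. Choose a closed interval $J\subset(0,1)$ such that none of these has $t\in J$. Let $s:[0,1]\to[0,1]$ be smooth, equal to 0 to the left of $J$ and to 1 to the right of $J$.

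For small $\eps>0$, realize $E$ as the double cover $x:E\to\PP$ branched over the four points $\pm1\pm\eps$, with $x$ even and ramified at $E[2]$. The three M\"obius transformations that exchange the branch points in pairs are induced by translations by points of order two. So there is such a translation $j$ with $x\circ j=-x$.

Let $\varphi_s$ be an isotopy of $\PP$, starting at the identity, that rotates each circle centered at 1. Take it to be supported in $\{|x-1|<1/2\}$ and to rotate $\{|x-1|\le1/4\}$ rigidly through the angle $\pi ks$. Then $\varphi_1$ is the $k$th power of a half twist exchanging $1\pm\eps$. It lifts to an odd diffeomorphism $D$ of $E$, which is the $k$th power of a Dehn twist and satisfies $x\circ D=\varphi_1\circ x$. Put $\psi=(jD)^{-1}$. This acts on $E[2]$ as a 4-cycle. By Lemmas \ref{lem:models} and \ref{lem:types}, as $k$ varies the manifolds $N'(\psi)$ run through all bundles of type (d).

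On $\{0\le t\le1\}\subset Y$ define
\[
f(z,\tau)=u(\tau)\,\varphi_{s(t)}(x(z)).
\]
This is $\iota$-invariant. Near $t=0$ it is $u(\tau)x(z)$, and near $t=1$ it is $u(\tau-1)x(\psi^{-1}z)$. So it descends to $N'(\psi)$, with $\log R=1$.

Suppose $t\in J$, so that $u\ne0,\infty$. If $z\notin E[2]$, then $d_zf$ is invertible. If $z\in E[2]$, then $f(z,\tau)=u(\tau)p(t)$, where $p=-1\pm\eps$ or $p=1\pm\eps e^{\pi iks(t)}$. In the $\tau$-directions we then have $d\log f=d\log u+O(\eps)$, which is invertible for small $\eps$.

For $t\notin J$, the map is $u(\tau)x(z)$ or $u(\tau)x(Dz)$, a product of meromorphic functions of separate variables. There are four transverse base points, where one factor has a zero and the other a pole. There are four critical points where both factors have a zero or both have a pole, and eight where both factors are critical. All twelve are nondegenerate, and (\ref{eq:count}) gives $g=3$.
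\end{proof}

Putting the three constructions together, we obtain our main result.

\begin{thm}
\label{thm:main}
Let $M$ be an orientable $T^2$-bundle over $T^2$.
\begin{enumerate}
\item If $M$ is not exceptional, then $M$ admits a Lefschetz pencil of genus $g$ if and only if $g\ge3$. This conclusion holds for every $M(A,I;m)$.
\item If $M$ is exceptional, then $M$ admits a Lefschetz pencil of every genus $g\ge4$, and none of genus $g\le2$.
\end{enumerate}
\end{thm}
\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For existence we go through the types of Lemma \ref{lem:types}. Type (a) is covered by Corollary \ref{cor:multi}, and types (b) and (c) by Corollary \ref{cor:necklace}. In types (d) and (e), Corollary \ref{cor:necklace} gives the even genera $g\ge4$ and Corollary \ref{cor:multi} gives the odd genera $g\ge5$. Proposition \ref{prop:parabolic} gives genus 3 in type (d).
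\end{proof}

\begin{rmk}
Take $A=\left(\begin{smallmatrix}17&4\\4&1\end{smallmatrix}\right)$, so that $(A-I)\Z^2=4\Z^2$. The bundle $M(A,I;(2,0))$ has no section. Its first homology is $\Z^2\oplus\Z/2\oplus\Z/4$, which needs four generators, so it is not among the bundles identified in \cite{huang}. Neither is $M(A,-I;(1,0))$, which has no section and noncyclic monodromy. Both have genus-3 pencils by Theorem \ref{thm:main}. An example where genus 3 remains undecided is the exceptional bundle $M\bigl(\left(\begin{smallmatrix}3&2\\1&1\end{smallmatrix}\right),-I;(1,0)\bigr)$.
\end{rmk}

\section{Diffeomorphism types of bred pencils}
We finish with the total spaces of the SCY pencils in \cite{baykur} and \cite{huang}. The argument uses only the shape of the relations, which we now recall. Write $\Sigma_3^4=P_0\cup U\cup P_1$, where $P_0$ and $P_1$ are disjoint, $P_i$ contains a pair $\partial_i$ of boundary components of $\Sigma_3^4$, and $P_i$ meets $U$ in a multicurve $C_i$. There are two configurations, named after the genus-2 relations used in them.
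\begin{itemize}
\item \textit{Type $(6,2)$.} Each $P_i$ is a four-holed sphere. The surface $U$ consists of two two-holed tori, each with one boundary curve in $C_0$ and one in $C_1$.
\item \textit{Type $(4,3)$.} Each $P_i$ is a three-holed torus, and $U$ is a two-holed torus with boundary $C_0\cup C_1$.
\end{itemize}
In both, $P_i\cup U$ has genus 2. Let $t_C$ denote the product of the right-handed Dehn twists about the components of a multicurve $C$. Suppose that $W_0$ and $W_1$ are products of six right-handed twists each, with
\begin{equation}
\label{eq:half}
W_i\,t_{C_i}=t_{\partial_i}\,t_{C_{1-i}}\qquad\text{in }\Mod(P_i\cup U).
\end{equation}
Then $W_0W_1=t_{\partial_0}t_{\partial_1}$ in $\Mod(\Sigma_3^4)$, and we call the resulting genus-3 pencil \textit{bred}. Conjugating one $W_i$ by a mapping class $\phi$ that fixes the curves of $C_0$ and $C_1$ preserves (\ref{eq:half}). So, for all such $\phi$, Baykur's SCY pencils and those of \cite{huang}, Sections 4 and 5, are bred of type $(6,2)$. Those of \cite{huang}, Sections 6 and 8, are bred of type $(4,3)$.

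We will need the following theorem of Usher. A symplectic sum is \textit{smoothly nontrivial} if neither summand is a ruled surface, possibly blown up, summed along a section.

\begin{thm}[\cite{usher}]
\label{thm:usher}
A smoothly nontrivial symplectic sum of $4$-manifolds along surfaces of positive genus is not rational or ruled. If it has $\kappa=0$, then it is diffeomorphic to the K3 surface, the Enriques surface or a torus bundle, or to a blowup of one of these.
\end{thm}

\begin{thm}
\label{thm:breed}
The total space $X$ of a bred pencil is diffeomorphic to a torus bundle. In type $(6,2)$ it is diffeomorphic to some $M(A,I;m)$.
\end{thm}
\begin{proof}
The relation (\ref{eq:half}) defines a genus-2 pencil on a manifold $Z_i$. It has $b=4$ base points in type $(6,2)$ and $b=3$ in type $(4,3)$. Put the nodes coming from $t_{C_i}$ on a single fiber, and let $T_i\subset Z_i$ be the union of the components of that fiber that come from $U$. These are disjoint tori. Each contains one node and one base point, so each has square $-1+1=0$.

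We first show that
\begin{equation}
\label{eq:sum}
X\cong(Z_0\setminus\nu T_0)\cup(Z_1\setminus\nu T_1),
\end{equation}
where $\nu T_i$ is an open tubular neighborhood and the gluing takes meridians to meridians. Blow up all base points to get Lefschetz fibrations $\tilde X$ and $\tilde Z_i$. Let $\bar P_i$ be $P_i$ with $\partial_i$ capped off by disks, whose centers mark the exceptional sections. Split the base sphere into disks $D_0,D_1$, where $D_i$ contains the critical values of $W_i$. Let $L_i$ be the Lefschetz fibration over $D_i$ with fiber $\bar P_i\cup U$ and monodromy $W_i$. The curves of $W_i$ miss $P_{1-i}$, so
\[
\tilde X|_{D_i}=L_i\cup(\bar P_{1-i}\times D_i).
\]
By (\ref{eq:half}), the part of $L_i$ over $\partial D_i$ is the mapping torus of $t_{C_{1-i}}t_{C_i}^{-1}$. Take these twists to be supported in collars inside $U$. Then this mapping torus contains $\bar P_i\times\partial D_i$, along which $\bar P_i\times D_{1-i}$ is attached in $\tilde X$. Regrouping the four pieces gives
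\[
\tilde X=X_0\cup X_1,\qquad X_i=L_i\cup(\bar P_i\times D_{1-i}),
\]
and $X_i$ contains the two exceptional sections of $\partial_i$.

The fibration $\tilde Z_i$ also contains $X_i$. Over $D_i$ it consists of $L_i$ and one copy of $D^2\times D_i$ for each curve of $C_{1-i}$. Over $D_{1-i}$ its only vanishing cycles are the curves $C_i$, pushed into $U$, so it contains $\bar P_i\times D_{1-i}$, attached to $L_i$ as before. The complement of $X_i$ in $\tilde Z_i$ has one component for each component of $U$. Over $D_{1-i}$, such a component is a Lefschetz fibration whose fiber is a one-holed torus, with a single boundary-parallel vanishing cycle. This is a tubular neighborhood of the torus of square $-1$ in the singular fiber. Adding $D^2\times D_i$ gives a regular neighborhood of the union of that torus and the exceptional section meeting it. After blowing down, it is a tubular neighborhood of a component of $T_i$.

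This proves (\ref{eq:sum}). If $y\in U$ lies outside the collars, the circle $\{y\}\times\partial D_0$ is a meridian of both $T_0$ and $T_1$.

Next we identify the pairs $(Z_i,T_i)$. Give $Z_i$ a symplectic form for which the components of the fibers are symplectic \cite{gs}. Let $K$ be its canonical class and $F$ a regular fiber. Then $F^2=b$, and $K\cdot F=2-b<0$ by adjunction. A symplectic 4-manifold containing a symplectic surface of positive square on which $K$ is negative is rational or ruled, possibly blown up \cite{ms}. In both types $\chi(Z_i)=0$, so $Z_i$ is not rational. The group $\pi_1Z_i$ is a proper quotient of the genus-2 surface group, so the base of the ruling has genus 1. Since $\chi(Z_i)=0$, there are no blowups, and $Z_i$ is an $S^2$-bundle over $T^2$.

Thus $H^2(Z_i)\cong\Z^2$, with $K\ne0$ and $K^2=0$. A component $T$ of $T_i$ has $K\cdot T=0$ by adjunction, so its class is proportional to $K$. Since $T\cdot F=1$, we get $-K=(b-2)[T]$. So the intersection number of $T$ with the spheres of the ruling is 1 in type $(6,2)$ and 2 in type $(4,3)$.

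In type $(6,2)$, choose a tame almost complex structure on $Z_i$ that makes $T_i$ pseudoholomorphic. On an $S^2$-bundle over $T^2$, the pseudoholomorphic spheres in the class of the ruling are the fibers of a smooth fibration \cite{mcduff}. By positivity of intersections, the two components of $T_i$ are sections of it. They are disjoint and have square zero, so $Z_i\setminus\nu T_i\cong T^3\times[0,1]$. By (\ref{eq:sum}), $X$ is a $T^3$-bundle over the circle. Every diffeomorphism of $T^3$ is isotopic to a linear one \cite{waldhausen}, so $X$ is the mapping torus of some $G\in\SL(3,\Z)$. We have $\chi(X)=0$, and $b_2(X)>0$ because the fiber of the pencil has square 4. Hence $b_1(X)\ge2$, and $G$ has eigenvalue 1. Lemma \ref{lem:models} now gives $X\cong M(A,I;m)$.

In type $(4,3)$, the gluing map in (\ref{eq:sum}) is a diffeomorphism of 3-tori that preserves the meridian. By \cite{waldhausen} it is isotopic to a map of circle bundles. The induced map $T_0\to T_1$ preserves orientation, since both tori are oriented as $U$ is. So, after scaling the forms to give the tori equal area, $X$ is diffeomorphic to a symplectic sum of $Z_0$ and $Z_1$. Neither $T_i$ is a section, so $X$ is not rational or ruled by Theorem \ref{thm:usher}. A manifold that is not rational or ruled and has a genus-$g$ pencil with $2g-2$ base points has $\kappa=0$ (\cite{bh}, Theorem 4.1; see also \cite{baykur}). Now the second part of Theorem \ref{thm:usher} applies. Among the manifolds listed there, only the torus bundles have $\chi=0$.
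\end{proof}

Since a torus bundle is determined up to diffeomorphism by its fundamental group, we also get the following.

\begin{cor}
Each total space that is shown in \cite{huang} to be homeomorphic to a torus bundle is diffeomorphic to that bundle. The groups left unidentified in \cite{huang}, Section 6, are fundamental groups of torus bundles.
\end{cor}

\begin{thebibliography}{99}

\bibitem{baykur} R. \.I. Baykur, \textit{Small symplectic Calabi-Yau surfaces and exotic 4-manifolds via genus-3 pencils}, arXiv:1511.05951.

\bibitem{bh} R. \.I. Baykur and K. Hayano, \textit{Multisections of Lefschetz fibrations and topology of symplectic 4-manifolds}, Geom. Topol. \textbf{20} (2016), 2335--2395.

\bibitem{donaldson} S. K. Donaldson, \textit{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999), 205--236.

\bibitem{fv} S. Friedl and S. Vidussi, \textit{On the topology of symplectic Calabi-Yau 4-manifolds}, J. Topol. \textbf{6} (2013), 945--954.

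\bibitem{geiges} H. Geiges, \textit{Symplectic structures on $T^2$-bundles over $T^2$}, Duke Math. J. \textbf{67} (1992), 539--555.

\bibitem{gs} R. E. Gompf and A. I. Stipsicz, \textit{4-manifolds and Kirby calculus}, Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem{hh} N. Hamada and K. Hayano, \textit{Topology of holomorphic Lefschetz pencils on the four-torus}, Algebr. Geom. Topol. \textbf{18} (2018), 1515--1572.

\bibitem{huang} E. Huang, \textit{Genus-3 Lefschetz pencils on torus bundles}, arXiv:2610.06440.

\bibitem{hkw} K. Hulek, C. Kahn and S. H. Weintraub, \textit{Moduli spaces of abelian surfaces: compactification, degenerations, and theta functions}, de Gruyter, 1993.

\bibitem{li} T.-J. Li, \textit{Symplectic 4-manifolds with Kodaira dimension zero}, J. Differential Geom. \textbf{74} (2006), 321--352.

\bibitem{matsumoto} Y. Matsumoto, \textit{Lefschetz fibrations of genus two: a topological approach}, Topology and Teichm\"uller spaces (Katinkulta, 1995), World Scientific, 1996, 123--148.

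\bibitem{mcduff} D. McDuff, \textit{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{ms} D. McDuff and D. Salamon, \textit{A survey of symplectic 4-manifolds with $b^+=1$}, Turkish J. Math. \textbf{20} (1996), 47--60.

\bibitem{milnor} J. Milnor, \textit{On the existence of a connection with curvature zero}, Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem{sf} K. Sakamoto and S. Fukuhara, \textit{Classification of $T^2$-bundles over $T^2$}, Tokyo J. Math. \textbf{6} (1983), 311--327.

\bibitem{smith} I. Smith, \textit{Torus fibrations on symplectic four-manifolds}, Turkish J. Math. \textbf{25} (2001), 69--95.

\bibitem{smith2} I. Smith, \textit{Lefschetz pencils and divisors in moduli space}, Geom. Topol. \textbf{5} (2001), 579--608.

\bibitem{usher} M. Usher, \textit{Kodaira dimension and symplectic sums}, Comment. Math. Helv. \textbf{84} (2009), 57--85.

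\bibitem{waldhausen} F. Waldhausen, \textit{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
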